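# Generic radii do not make sphere packings isostatic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly, Gortler and Theran proved that $n$ disks with generic radii have at most $2n-3$ contacts, and asked whether $n$ balls in $\mathbb R^3$ with generic radii have at most $3n-6$. We show that they can have more, which disproves the genericity conjecture of Ozkan et al. Eleven balls can have 28 contacts, and $n$ balls can have $(16/5-o(1))n$. The analogous bound fails in every dimension $d\ge3$, and for infinitely many $d$ it fails by a factor exponential in $d$. We also disprove the isostatic conjecture in dimension three: jammed packings with generic radii in a generic flat torus can have $(3+\varepsilon)n$ contacts.

## 1. Introduction

A *packing* is a family of closed balls $B(p_i,r_i)$ with disjoint interiors. A *contact* is a tangent pair. A list of numbers is *generic* if it is algebraically independent over $\mathbb Q$. The radius vectors that realize a given contact graph form a semialgebraic set defined over $\mathbb Q$. So a graph occurs with generic radii if and only if it occurs for a nonempty open set of radii.

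A *stress* assigns numbers $\omega_{ij}$ to the contacts so that the equilibrium equation $\sum_j\omega_{ij}(p_i-p_j)=0$ holds at every ball. An *infinitesimal flex* assigns velocities $v_i$ with $(p_i-p_j)\cdot(v_i-v_j)=0$ on every contact. A packing is *flexible* if it has a continuous motion, other than a rigid motion, that preserves its radii and contacts.

### Previous results

Connelly, Gortler and Theran [6] proved that a packing of $n$ disks with generic radii has at most $2n-3$ contacts, and is rigid exactly when it has that many. They asked whether this extends to $\mathbb R^3$ with the count $3n-6$. They also suggested that Maxwell's counting condition might then characterize rigidity [6, §5.3].

Ozkan et al. [11] conjectured a positive answer. In Dewar's formulation [8, Conjecture 1.1], their *genericity conjecture* says that a packing in $\mathbb R^3$ with generic radii has no nonzero stress, and hence at most $3n-6$ contacts. Dewar proved this when two of the balls touch each other and all the rest. For arbitrary radii, Glazyrin's upper bound is $6.96n$ [9].

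The companion statement for hard spheres is the *isostatic conjecture*: a jammed packing with generic radii in a generic container has the least number of contacts that jamming permits. It is a standard assumption in the physics of granular matter [10, 12]. Connelly, Gortler, Solomonides and Yampolskaya [5] proved it in flat 2-tori and left higher dimensions open. In a flat 3-torus the predicted number is $3n-2$.

Roux [12] noticed a difficulty in dimension three. The usual argument against redundant contacts does not apply to stresses whose scalar forces sum to zero at each ball, and the face-centred cubic lattice has such stresses. His condition is a first-order one, and his example has 24 balls and $64<3\cdot24-6$ contacts.

### New results

**Theorem 1.**

(a) For every $n\ge11$ there is a packing of $n$ balls in $\mathbb R^3$ with generic radii and $3n-5$ contacts.

(b) There is a flexible packing of 12 balls in $\mathbb R^3$ with generic radii whose contact graph has $30=3\cdot12-6$ edges and is generically minimally rigid.

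**Theorem 2.** Let $m_d(n)$ be the largest number of contacts in a packing of $n$ balls with generic radii in $\mathbb R^d$. Then
$$\liminf_{n\to\infty}\frac{m_3(n)}n\ge\frac{16}5,\qquad \liminf_{n\to\infty}\frac{m_d(n)}n\ge\frac{3(d-1)}2>d\quad(d\ge4).$$

**Theorem 3.** There is $c>0$ such that, for infinitely many $d$, some finite packing in $\mathbb R^d$ with generic radii has every ball touching at least $2^{cd}$ others. The radii can be taken arbitrarily close to 1.

Exponential growth is the most one can have, since the smallest ball of a packing touches fewer than $3^d$ others.

**Theorem 4.** There is $\varepsilon>0$ such that, for arbitrarily large $n$, some collectively jammed packing of $n$ balls in a torus $\mathbb R^3/\Lambda$ has at least $(3+\varepsilon)n$ contacts, although the ratios $r_2/r_1,\dots,r_n/r_1$ and the nine coordinates of a basis of $\Lambda$ are jointly generic. The torus can be taken arbitrarily close to cubic, and any two radii differ by a factor less than 37.

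Theorem 4 does not contradict the isostaticity seen in simulations. It shows that genericity of the radii and the container cannot by itself explain it.

## 2. Curved mirrors

Fix a sphere with centre $o$ and radius $\mu$, called the *mirror*. If $o\notin B=B(p,r)$, inversion in the mirror maps $B$ to
$$B^*=B\big(o+k(p-o),\,kr\big),\qquad k=\frac{\mu^2}{|p-o|^2-r^2}.\tag{1}$$
Thus $B^*=B$ exactly when $|p-o|^2-r^2=\mu^2$. Inversion preserves tangency and disjointness. In particular, **if $S^*=S$ and $S$ touches $B$, then $S$ also touches $B^*$.**

All our constructions start here. A ball $S=S^*$ of prescribed radius has $d-1$ degrees of freedom, so it can acquire $2(d-1)$ contacts instead of $d$. A flat mirror would force $B$ and $B^*$ to have equal radii. With a curved mirror, the radius of $B^*$ can be varied by moving $B$. The gain of $d-2$ contacts vanishes in the plane.

## 3. Small counterexamples

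Let $\mathbf k$ be the vertical unit vector in $\mathbb R^3$. Let $w_1,w_2,w_3$ be the vertices of a horizontal equilateral triangle of side 2 centred at the origin. Then $|w_j|^2=4/3$ and $w_i\cdot w_j=-2/3$ for $i\ne j$. Take the mirror $o=0$, $\mu^2=19/3$, and put
$$I_j=B(w_j,1),\qquad O_j=I_j^*=B(19w_j,19).$$
The $I_j$ touch one another and lie strictly inside the mirror. The $O_j$ touch one another and lie strictly outside it.

For $|z|\le z_0:=\sqrt{157}/3$, define $a\ge0$ and $r>0$ by
$$8a^2+40a+9z^2=157,\qquad r=\frac{10-2a}3 .$$
Let $S_j(z)$ be the ball of radius $r$ centred at $c=-aw_j+z\mathbf k$. Substitution gives
$$|c|^2-r^2=\tfrac{19}3,\qquad |c-w_i|^2=(r+1)^2\ \ (i\ne j),\qquad |c-w_j|^2=(r+1)^2+4a .$$
So $S_j(z)$ is its own image, and it touches the four balls $I_i,O_i$ with $i\neq j$. If $|z|<z_0$, it is disjoint from $I_j$ and $O_j$. The ball
$$F=S_j(z_0)=B(z_0\mathbf k,10/3)$$
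touches all six.

**Lemma 5.** Let $X$ consist of the six balls $I_j,O_j$ and finitely many balls $S_j(z)$ with $0<|z|<z_0$. There is a smooth family $X(\mathbf r,\zeta)$ through $X$ that preserves all the tangencies just listed. Here $\mathbf r$ is an arbitrary vector of radii near that of $X$, and $\zeta$ is a real parameter near 0. At $X$, differentiation in $\zeta$ gives the $I_j$ velocity $0$ and the $O_j$ velocity $-18\mathbf k$.

If $F$ is added, with any radius near $10/3$, then $\zeta$ can be chosen as a smooth function of the radii so that the six tangencies of $F$ persist too.

*Proof.* Let $r_j$ and $R_j$ be the radii prescribed for $I_j$ and $O_j$. Place three mutually tangent balls $I_j$ with centres $x_j$ in the horizontal plane, depending smoothly on the $r_j$. We seek a mirror with centre $o=o'+\zeta\mathbf k$, where $o'$ is horizontal. By (1), $I_j^*$ has radius $R_j$ if
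$$|x_j-o'|^2+\zeta^2-r_j^2-\mu^2r_j/R_j=0\qquad(j=1,2,3).$$
At $X$, the Jacobian with respect to $(o',\mu^2)$ has rows $(-2w_j,-1/19)$ and is nonsingular. So $o'$ and $\mu^2$ are smooth functions of the radii and of $\zeta^2$. Put $O_j=I_j^*$. These balls touch one another, and (1) gives the stated velocity.

Let $s$ be the radius prescribed for one of the balls $S_j(z)$. Determine its centre $c$ from
$$|c-o|^2=s^2+\mu^2,\qquad |c-x_i|^2=(s+r_i)^2\quad(i\ne j).$$
At $X$ the three gradients are independent because $z\ne0$, so the implicit function theorem applies. The resulting ball is its own image. It therefore touches both balls $O_i$ with $i\neq j$.

Finally, let $s$ be the radius prescribed for $F$, and choose its centre $c_F$ so that it touches $I_1,I_2,I_3$. At $X$, the function $|c_F-o|^2-s^2-\mu^2$ vanishes and has $\zeta$-derivative $-2z_0\ne0$. Choose $\zeta$ so that it stays zero. Then $F^*=F$, and $F$ touches $O_1,O_2,O_3$. ∎

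**Proof of Theorem 1(a).** For small $\eta>0$, take the eleven balls
$$I_1,I_2,I_3,\quad O_1,O_2,O_3,\quad F,\quad S_1(\eta),S_2(\eta),S_3(\eta),\quad S_1(-z_0+\eta).$$
We must check that the last five are pairwise disjoint. It suffices to do so at $\eta=0$.

For $z=0$ we have $a=(3\sqrt{46}-10)/4=2.586\ldots$ and $r=1.608\ldots$. The centres of the $S_j(0)$ are at distance $2a>2r$ from one another. Their distance from $\pm z_0\mathbf k$ is
$$\sqrt{4a^2/3+157/9}>5.1>r+10/3 .$$
Also $z_0>10/3$. So for small $\eta>0$ we have a packing with $3+3+6+4\cdot4=28$ contacts. By Lemma 5 its contact graph occurs for all nearby radii, and hence for generic radii.

For $n>11$, continue $O_1,O_2,O_3$ to a Boerdijk–Coxeter helix. This is a packing of congruent balls in which each new ball touches exactly its three predecessors among the earlier balls. Any new centre $p$ satisfies
$$|p|^2+\tfrac43\cdot19^2=\tfrac13\sum_j|p-19w_j|^2\ge38^2,$$
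so $|p|>31$. The new balls therefore miss $B(0,12)$, which contains the other eight balls. Each new ball adds three contacts in independent directions, and these persist under small changes of all radii. ∎

**The cluster $C$.** Choose $z>0$ with $2<a<\sqrt{19}/2$. Let $C$ consist of the twelve balls $I_j,O_j,S_j(z),S_j(-z)$. Since $a>r$ and $z^2-r^2=(19-4a^2)/3>0$, the six balls $S_j(\pm z)$ are pairwise disjoint. So $C$ is a packing with 30 contacts.

**Proof of Theorem 1(b).** Apply Lemma 5 to $C$ and fix generic radii. Varying $\zeta$ keeps the $I_j$ fixed and moves the $O_j$, so the packing is flexible.

To obtain its graph, start with the octahedron whose antipodal pairs are $\{I_j,O_j\}$. For each ordered pair $i\ne l$, delete the edge $I_iO_l$ and add a vertex adjacent to $I_i,I_l,O_i,O_l$. These six operations are 1-extensions, which preserve generic minimal rigidity in $\mathbb R^3$ [14]. The octahedron is generically minimally rigid, so the contact graph is too. ∎

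Section 6 needs two more facts about $C$.

**Lemma 6.** An infinitesimal flex of $C$ that vanishes on the $O_j$ gives the $I_j$ a common velocity $\theta\mathbf k$, and is determined by $\theta$.

*Proof.* Let $v_i$ be the velocity of $I_i$, and let $(j,i,l)$ be a cyclic permutation of $(1,2,3)$. Let $c$ and $u$ be the centre and velocity of $S_j(\pm z)$. Its contacts with $O_i,O_l$ give $(w_i-w_l)\cdot u=0$. Its contacts with $I_i,I_l$ then give
$$(c-w_i)\cdot v_i=(c-w_l)\cdot v_l .$$
Comparing the two signs of $z$ shows that the $v_i$ have a common vertical component $\theta$. The triangle $I_1I_2I_3$ is infinitesimally rigid in its plane, so $v_i=\theta\mathbf k+t+\varphi\,\mathbf k\times w_i$ with $t$ horizontal. The displayed equation becomes
$$(w_l-w_i)\cdot t=\varphi\,a\,w_j\cdot\big(\mathbf k\times(w_i-w_l)\big).$$
The coefficient of $\varphi$ is the same nonzero number for all three $j$. Summing gives $\varphi=0$, and then $t=0$. Finally, each $u$ is determined because the four contact directions at $c$ span $\mathbb R^3$. ∎

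Regard $C$ as a point of $\mathbb R^{48}$, listing its centres and radii. For a contact $e=ij$ of $C$, put $g_e=|p_i-p_j|^2-(r_i+r_j)^2$.

**Lemma 7.** Near $C$ there are smooth functions $\sigma_e$, not all zero at $C$, such that
$$\sum_e\sigma_e\,g_e\equiv0.\tag{2}$$
At every nearby configuration with all 30 contacts, the values $\sigma_e$ form a nonzero stress.

*Proof.* Subtracting an infinitesimal rigid motion makes any infinitesimal flex vanish on $O_1,O_2,O_3$. By Lemma 6, the flexes therefore form a space of dimension at most 7. So some 29 of the $g_e$ have independent differentials at $C$. Near $C$, their common zero set is a manifold $M$ of dimension 19.

Compose the family of Lemma 5 with Euclidean motions. This gives a map into $M$ with $12+1+6=19$ parameters. It is an immersion at $C$, because the $\zeta$-derivative is not a rigid motion. Its image therefore contains a neighbourhood of $C$ in $M$, and the thirtieth function $g_e$ vanishes there.

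Using the other 29 functions as part of a coordinate system, we can write the thirtieth as a combination of them with smooth coefficients. This is (2). Differentiating (2) with respect to the centres, at a point where all $g_e$ vanish, gives the equilibrium equations. ∎

## 4. A linear excess in every dimension $d\ge3$

Put $D=d-1$, write $\mathbb R^d=\mathbb R^D\times\mathbb R$, and let $\mathbf k$ be the last unit vector.

**Lemma 8.** Suppose a finite packing consists of *pairs* $B((x_i,\pm h_i),r_i)$ with $h_i>r_i$, and *singles* $B((x_i,0),r_i)$, for which we put $h_i=0$. Let $E$ be the set of contacts among the singles and the upper balls. Suppose that the framework in $\mathbb R^D$ with points $x_i$ and edges $E$ has no nonzero stress. Then arbitrarily close to this packing there is one with generic radii and the same contact graph.

*Proof.* For $\kappa>0$, take the mirror $o=-\mathbf k/\kappa$, $\mu=1/\kappa$. By (1), the image of $B(p,r)$ has radius
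$$\frac r{1+\kappa\Phi_\kappa(p,r)},\qquad\text{where }\ \Phi_\kappa(p,r)=2p\cdot\mathbf k+\kappa(|p|^2-r^2).$$
The ball is its own image when $\Phi_\kappa=0$. Consider the following equations for the centres of the singles and upper balls:
$$|p_i-p_j|^2=(r_i+r_j)^2\quad(ij\in E),\qquad \Phi_\kappa(p_i,r_i)=\phi_i .$$
The given packing solves them with $\kappa=0$ and $\phi_i=2h_i$. There the differential with respect to the centres is surjective. Indeed, the second group of equations controls the heights, and the first group has independent horizontal gradients by hypothesis. So there is a nearby solution for all nearby $(\kappa,\mathbf r,\phi)$.

Fix a small $\kappa>0$, keep $\phi_i=0$ for the singles, and add the images of the upper balls. All the original contacts persist. As $\kappa\to0$, the inversion tends locally uniformly to the reflection in $\mathbb R^D$, so disjoint balls remain disjoint. The lower radii are $r_i/(1+\kappa\phi_i)$, with the $\phi_i$ free. Hence the full vector of radii ranges over an open set. ∎

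**Proof of Theorem 2.** Let $L\subset\mathbb R^D$ be the root lattice $A_D$, with a basis satisfying $|b_i|=2$ and $b_i\cdot b_j=2$ for $i\ne j$. Its shortest vectors are $\pm b_i$ and $b_i-b_j$. We choose an $L$-periodic set of *sites*, with $\nu$ sites per lattice point.

* If $D=2$, take the midpoints of the edges of the triangular lattice. Then $\nu=3$. Each site has two nearest lattice points, at distance $\varrho=1$. Distinct sites are at distance at least 1.
* If $D\ge3$, take $L\pm(b_1+\dots+b_D)/(D+1)$. Then $\nu=2$. Each site has $D+1$ nearest lattice points, which form a regular simplex of circumradius $\varrho=\sqrt{2D/(D+1)}$. Distinct sites are at distance at least $2\sqrt{(D-1)/(D+1)}$. These values are the rescaled lengths of the glue vectors $[1]$ and $[2]$ in [7, Ch. 4, §6.1].

Take the $p$ lattice points in a large box, and the $s=\nu p-o(p)$ sites all of whose nearest lattice points lie in the box. Put unit balls at $(x,\pm1)$ for each of these lattice points $x$. Put a single of radius $\sqrt{1+\varrho^2}-1$ at each of these sites.

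Each single touches exactly its nearest pairs. The singles are pairwise disjoint, because
$$\sqrt2-1<\tfrac12\ \ (D=2),\qquad \sqrt{5/2}-1<\sqrt{1/2}\ \ (D=3),\qquad \sqrt3-1<\sqrt{3/5}\ \ (D\ge4).$$

We make two small perturbations. First, for each site select $D$ of its nearest lattice points. Move the site slightly along the line of points equidistant from them, away from the remaining nearest point if there is one. Adjust its radius to keep the selected contacts. Now each single touches exactly $D$ pairs, in independent horizontal directions.

Second, deform the basis so that $|b_i|=2$ and $b_i\cdot b_j=2-\eta$, and move the pairs to heights $\pm(1+\eta)$. For small $\eta>0$, the implicit function theorem lets the singles follow and keep their contacts. Two upper balls now touch exactly when their centres differ by some $\pm b_i$.

The projected framework has no nonzero stress. Equilibrium at each single forces a stress to vanish on its $D$ edges. If any stressed edges remained, the lexicographically last lattice point incident with one would have its stressed edges in independent directions $-b_i$, which is impossible.

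Lemma 8 now gives a packing with generic radii, $2p+s$ balls and $2D(p+s)-o(p)$ contacts. The number of contacts per ball tends to
$$\frac{2D(1+\nu)}{2+\nu},$$
which is $16/5$ for $d=3$ and $3(d-1)/2$ for $d\ge4$. Adding $o(n)$ isolated balls covers the remaining values of $n$. ∎

For $d=3$, all radii in this construction are close to $1$ or to $\sqrt2-1$.

## 5. Exponentially many contacts per ball

We use the following theorem of Ashikhmin, Barg and Vlăduţ [2]. For some $c_0>0$ there are binary linear codes of arbitrarily large length $N$ with at least $2^{c_0N}$ words of minimum nonzero weight. Alon [1] used codes in a similar way to construct packings of congruent balls with large minimum degree.

**Proof of Theorem 3.** If the minimum weight is even, delete a coordinate in which at least a $1/N$ fraction of the minimum-weight words are nonzero. This is injective on the code and lowers the minimum weight by one. After decreasing $c_0$, we may therefore assume that the minimum weight $\Delta$ is odd.

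For each codeword $x\in\{0,1\}^N$, choose any $u_x\in\mathbb R^2$ of length $1/2$. In $\mathbb R^N\times\mathbb R^2\times\mathbb R^2$, place a ball of radius $r=\frac12\sqrt{\Delta+1/2}$ at $(x,u_x,0)$ if $x$ has even weight, and at $(x,0,u_x)$ otherwise.

For words of opposite parity, the squared distance between centres is the Hamming distance plus $1/2$. For distinct words of equal parity it is at least $\Delta+1$. So for every choice of the $u_x$ we have a packing, and each ball touches at least $2^{c_0N}$ others.

Fix a unit vector $b\in\mathbb R^2$ and a large $t$. Invert in the mirror $o=(0,tb,tb)$, $\mu^2=2t^2$. This preserves the contact graph, and the ball of $x$ gets radius
$$\frac{2t^2r}{2t^2-2t\,u_x\cdot b+|x|^2+\frac14-r^2}.$$
This is a nonconstant continuous function of $u_x$ alone. The radius vectors therefore fill a box with nonempty interior. All radii tend to $r$ as $t\to\infty$. Rescaling by $1/r$ proves the theorem with $d=N+4$. ∎

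## 6. Jammed packings

A packing in $\mathbb R^3/\Lambda$ is a $\Lambda$-periodic packing, with balls and contacts counted modulo $\Lambda$. For a contact $e$ from ball $i$ to ball $j$, let $d_e$ be the vector from the first centre to the second. Put $\ell_e=|d_e|$ and $\Delta_ev=v_j-v_i$. Then $\omega$ is a stress exactly when $\sum_e\omega_e\,d_e\cdot\Delta_ev=0$ for all periodic $v$.

The packing is *jammed* if every periodic $v$ with $d_e\cdot\Delta_ev\ge0$ on all contacts is constant. This is equivalent to collective jamming, meaning that the only continuous motions through packings are translations [4; 5, §2].

By Stiemke's lemma, a jammed packing has a stress that is positive on every contact. Its rigidity matrix has rank $3n-3$, so its number of contacts is
$$m=3n-3+\dim\{\text{stresses}\}.\tag{3}$$

We will put a copy of $C$ into each vacancy of a crystal, perturb the radii and the lattice, and jam the packing again. A positive fraction of the copies must carry force. Identity (2) will show that those copies keep all their contacts.

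### 6.1. The crystal

Represent the face-centred cubic lattice as $\{c\in\mathbb Z^4:\sum c_i=0\}$, rescaled to have minimum distance $2R$. Let $\Gamma$ be the sublattice of index 8 on which all $c_i$ are even. The *host* has a ball of radius $R$ at each lattice point outside $\Gamma$. The points of $\Gamma$ are the *vacancies*.

**Lemma 9.** The host is jammed modulo every finite-index sublattice of $\Gamma$.

*Proof.* Let $v$ satisfy the inequalities, and write its values as $(v^1,\dots,v^4)$ with sum zero. A plane on which $c_l$ is a fixed odd number contains a full triangular lattice of balls. Every line of contacts in it closes up in the torus, so the inequalities along that line are equalities. The component of $v$ parallel to the plane is therefore an infinitesimal rigid motion of the plane. Being periodic, it is constant.

Let $\{i,j,l,m\}=\{1,2,3,4\}$. We have shown that $v^i-v^j$ is constant on each plane with $c_l$ odd and on each plane with $c_m$ odd. Every plane of the first kind shares a lattice point with every plane of the second kind, so all these constants agree. After subtracting the velocity at $(1,1,-1,-1)$, they are zero.

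Every ball has at least two odd coordinates. So at least five of the six differences $v^i-v^j$ vanish there, and $v=0$. ∎

### 6.2. The insert

Use the notation of Section 3. The construction has parameters $a>2$, $\tau^+=8$, $\tau^->8$ and $\xi>0$. We take $(a,\tau^-,\xi)$ close to the *limiting values* $(2,8,0)$.

Position the host with a vacancy at $-\xi\mathbf k$ and its twelve neighbours at
$$-\xi\mathbf k+R(w_j-w_i)\quad(i\ne j),\qquad -\xi\mathbf k\pm R\big(w_j+\sqrt{8/3}\,\mathbf k\big).$$
We call these the equatorial, upper and lower neighbours. Let $R$ be the larger root of
$$\tfrac43\big(\tfrac32R-19\big)^2+R^2+\xi^2=(R+19)^2 .$$
Then $O_j$ touches the two host balls at $-\xi\mathbf k+R(w_j-w_i)$, $i\ne j$.

The *insert* consists of $C$ and four more balls centred on the vertical axis:

* $T^\pm$ has centre $\pm\tau^\pm\mathbf k$ and touches the three balls $S_j(\pm z)$.
* $U^+$ touches $T^+$ from above and touches the three upper neighbours. Likewise, $U^-$ touches $T^-$ from below and touches the three lower neighbours.

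At the limiting values, $z=\sqrt5$, $r=2$ and $R=19+38\sqrt2/3=36.913\ldots$. The radius of $T^\pm$ is then
$$t=\sqrt{16/3+(8-\sqrt5)^2}-2=4.209\ldots.$$
With $H=\sqrt{8/3}\,R-8-t$, the radius of $U^\pm$ is
$$u=\frac{H^2+R^2/3}{2(H+R)}=16.267\ldots,$$
and the centres of $U^\pm$ are at heights $\pm(8+t+u)=\pm28.476\ldots$.

Let $P$ be the host together with all $\Gamma$-translates of the insert. We know that $C$ is a packing for $a$ slightly larger than 2. The following checks at the limiting values show that all other pairs not declared tangent are disjoint.

* The centres of $T^\pm$ and $O_j$ are more than $23.35>19+t$ apart. Those of $U^\pm$ and $O_j$ are more than $35.94>19+u$ apart.
* $T^+$ lies above height $3.7$, so it misses the $I_j$, the $S_j(-z)$ and $T^-$. The ball $U^+$ lies above height $12.2$, so it misses these balls, the $S_j(z)$ and $U^-$. The same holds with signs reversed.
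* The balls $I_j,S_j(\pm z),T^\pm$ lie in $B(0,13)$, which misses the host.
* $O_j$ is farther from the other four equatorial neighbours than from the two it touches. The upper and lower neighbours have heights of absolute value greater than $60>R+19$.
* The centre of $U^\pm$ is more than $2R>R+u$ from the centres of the nine neighbours it was not declared to touch.
* The insert lies in $B(0,45)$. All remaining host centres are at distance at least $2\sqrt2R>104$ from the origin, and all other vacancies at least $4R>147$.

So for parameters near the limiting values, $P$ is a packing with 23 balls per cell of $\Gamma$. Each insert has 16 balls and takes part in exactly 50 contacts. Of these, 30 lie in $C$, six join $T^\pm$ to $C$, two join $T^\pm$ to $U^\pm$, and twelve involve the host.

**Lemma 10.** The parameters can be chosen so that:

(i) there are positive coefficients $\omega^0$ on the 50 contacts that are in equilibrium at all 16 balls of the insert;

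(ii) with the host fixed, the insert has no nonzero infinitesimal flex.

*Proof.* (i) Fix $a$ and $\tau^-$ first. The centre of $S_j(\pm z)$ is the convex combination
$$\alpha^\pm\big(-\tfrac12w_j\big)+\beta^\pm\big(-\tfrac{19}2w_j\big)+\gamma^\pm(\pm\tau^\pm\mathbf k),$$
where
$$\gamma^\pm=\frac z{\tau^\pm},\qquad \beta^\pm=\frac{2a-1+\gamma^\pm}{18},\qquad \alpha^\pm=\frac{19-2a-19\gamma^\pm}{18}.$$
These weights are close to $0.28$, $0.18$ and $0.54$ respectively. The three points being averaged are the midpoint of its two $I$-neighbours, the midpoint of its two $O$-neighbours, and the centre of $T^\pm$.

Give its $I$-contacts coefficient 1, its $O$-contacts coefficient $b^\pm=\beta^\pm/\alpha^\pm$, and its $T$-contact coefficient $2\gamma^\pm/\alpha^\pm$. Then $S_j(\pm z)$ is in equilibrium. Since $\gamma^+>\gamma^-$, we have $b^+>b^-$.

Let $\omega_I$, $\omega_O$ and $\omega_H$ be the coefficients on the contacts $I_iI_j$, $O_iO_j$ and $O_j$–host. Equilibrium at $I_j$ reads $4-2a+3\omega_I=0$, so $\omega_I>0$. The vertical and horizontal equations at $O_j$ read
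$$\xi\,\omega_H=z(b^+-b^-),\qquad 57\,\omega_O=(3R-38)\,\omega_H-(38-a)(b^++b^-).$$
So $\omega_H>0$, and $\omega_O>0$ once $\xi$ is small enough.

Each of the centres of $T^\pm,U^\pm$ lies inside the tetrahedron of its four neighbours, on its axis of symmetry. Equilibrium at $T^\pm$ and then at $U^\pm$ therefore determines positive values for the remaining coefficients.

(ii) Each $U^\pm$ is fixed by its three host contacts. The two host contacts of $O_j$ force its velocity to have the form $s_jw_j+t_j\mathbf k$, with $(\frac32R-19)s_j=\xi t_j$. The contact $O_iO_j$ gives $s_i+s_j=0$. Hence all $s_j$ and $t_j$ vanish.

By Lemma 6, the flex on $C$ is determined by the velocity $\theta\mathbf k$ of the $I_j$. It is therefore invariant under rotation by $120^\circ$ about the axis. The velocity of $T^+$ is determined by those of the $S_j(z)$, so it is vertical. The contact with $U^+$ makes it zero.

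Now $S_j(z)$ has three fixed neighbours: $T^+$ and two of the $O_i$. Its centre is not in the plane of theirs, because $\alpha^+>0$. So it is fixed. Its contact with $I_i$ gives $z\theta=0$. Thus $C$ is fixed, and so is $T^-$. ∎

Fix these parameters from now on. Let $\sigma^0$ be the stress of $C$ given by Lemma 7, extended by zero. By (ii), the 48 equilibrium equations of the insert are independent. Their solutions are therefore exactly the vectors
$$s\,\omega^0+t\,\sigma^0\qquad(s,t\in\mathbb R).\tag{4}$$

Moreover, **$P$ is jammed modulo every finite-index sublattice of $\Gamma$.** Indeed, if $v$ satisfies the inequalities, we may assume by Lemma 9 that it vanishes on the host. On each insert, the nonnegative terms $\omega^0_e\,d_e\cdot\Delta_ev$ then sum to zero. So they all vanish, and $v=0$ by (ii).

### 6.3. Stress cannot concentrate on few inserts

Let $\Lambda_0\subset\Gamma$ have index $N$, and let $\omega\ge0$ be a stress of $P$ modulo $\Lambda_0$. On each of the $N$ inserts $g$ it has the form (4), with coefficients $s_g,t_g$. Any contact of the insert outside $C$ shows that $s_g\ge0$. Put $Z=\{g:s_g>0\}$.

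**Lemma 11.** There is a constant $K$, independent of $\Lambda_0$ and $\omega$, such that if $Z\neq\emptyset$ then
$$\Big(\frac N{|Z|}\Big)^{1/3}\sum_gs_g\le K\sum_e\omega_e\ell_e^2 .$$

The proof tests the stress against an optimal transport map, following an idea of Serre [13]. The equal-volume cells it uses are those of [3].

*Proof.* Let $V$ be the volume of the torus, a fixed multiple of $N$. Let $Y\subset\mathbb R^3$ be the periodic set of centres of the balls $U^+$ in the inserts of $Z$. For periodic weights $(h_x)_{x\in Y}$, put
$$f(y)=\min_{x\in Y}\big(|y-x|^2-h_x\big),$$
and let $D_x$ be the cell on which $x$ attains the minimum. Consider the function
$$h\longmapsto\int_{\mathbb R^3/\Lambda_0}f+\frac V{|Z|}\sum_{x\in Y/\Lambda_0}h_x .$$
It is unchanged by adding a constant to $h$, and it tends to $-\infty$ as $\max h-\min h\to\infty$. So it has a maximum. Its partial derivatives are $V/|Z|-\operatorname{vol}D_x$. Fix a maximizer. Then every cell has volume $V/|Z|$.

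For $p\in\mathbb R^3$, let $D(p)$ be the set of minimizers of $y\mapsto|y-p|^2-f(y)$. It is nonempty, it commutes with translation by $\Lambda_0$, and $D(x)=D_x$ for $x\in Y$. Adding the two minimality inequalities gives
$$(p'-p)\cdot(y'-y)\ge0\qquad\text{for }y\in D(p),\ y'\in D(p').\tag{5}$$

For every centre $p_i$ choose $y_i\in D(p_i)$, so that $y_i-p_i$ is periodic. Testing the stress against $y_i-p_i$ gives
$$\sum_{e=ij}\omega_e\,d_e\cdot(y_j-y_i)=\sum_e\omega_e\ell_e^2.\tag{6}$$
Every term on the left is nonnegative by (5).

Define $\rho$ by $\frac43\pi\rho^3=V/|Z|$. Let $p_i\in Y$ belong to insert $g$. Its cell contains a point $y$ with $|y-y_i|\ge\rho$. The four contact vectors leaving $p_i$ positively span $\mathbb R^3$. So one of them, say $e=ij$, has $d_e\cdot(y-y_i)\ge c\rho$, where $c>0$ depends only on the insert. By (5),
$$d_e\cdot(y_j-y_i)\ge d_e\cdot(y-y_i)\ge c\rho .$$
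This contact contributes at least $c\rho\,s_g\min\omega^0$ to (6). Different inserts give different contacts, and summing proves the lemma. ∎

### 6.4. Proof of Theorem 4

Fix a cubic sublattice $\Lambda_0\subset\Gamma$ of large index $N$. Choose representatives $B(p_i,r_i)$, $1\le i\le23N$, for the balls of $P$. Let $\chi_i=1$ for the balls $U^+$ and $\chi_i=0$ otherwise, and put $\chi_e=\chi_i+\chi_j$ for $e=ij$.

For each small $\delta>0$, choose radii
$$r_i(\delta)=r_i+\delta\chi_i+O(\delta^2)$$
and a lattice $\Lambda(\delta)$ with a basis within $O(\delta^2)$ of a fixed basis of $\Lambda_0$. Choose them so that the radii and the basis coordinates are jointly generic. Constants in $O(\cdot)$ may depend on $\Lambda_0$.

**Step 1: jam the perturbed packing.** Since $P$ is jammed, there is $c>0$ such that every displacement $q$ with $q_1=0$ has $d_e\cdot\Delta_eq\le-c|q|$ for some contact $e$.

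Consider the pairs $(q,\lambda)$ with $q_1=0$ and $|q|\le c/2$ for which the balls $B(p_i+q_i,\lambda r_i(\delta))$ form a packing modulo $\Lambda(\delta)$. By compactness, $\lambda$ attains a maximum. Among the maximizers, choose a packing $Q_\delta$ with the fewest contacts.

Taking $q=0$ shows that $\lambda\ge1-O(\delta)$. For each contact $e$ of $P$, the packing condition gives
$$2d_e\cdot\Delta_eq+|\Delta_eq|^2+\ell_e^2-\lambda^2(\ell_e+\delta\chi_e)^2\ge-O(\delta^2).\tag{7}$$
The left side is $O(\delta^2)$ if $e$ is a contact of $Q_\delta$.

It follows that $2c|q|\le2|q|^2+O(\delta)\le c|q|+O(\delta)$. So $|q|=O(\delta)$, and then (7) gives $\lambda=1+O(\delta)$. For small $\delta$, the constraint $|q|\le c/2$ is therefore inactive, and every contact of $Q_\delta$ is a contact of $P$.

**Step 2: extract a jammed subpacking.** The packing $Q_\delta$ has a contact, since otherwise $\lambda$ could be increased. Let $J_\delta$ be a connected component of its contact graph that contains a contact. We claim that $J_\delta$ is jammed.

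Suppose that $v$ satisfies the jamming inequalities on $J_\delta$ and is not constant. Move the balls of $J_\delta$ along $v$ for a short time, translating the whole packing to keep $q_1=0$. No contact distance decreases, and every contact with $\Delta_ev\ne0$ opens. This gives a maximizer with fewer contacts, a contradiction.

Choose a positive stress of $J_\delta$ whose coefficients sum to 1. Pass to a sequence $\delta\to0$ along which:

* $J_\delta$ has a fixed set of balls and a fixed set $E$ of contacts;
* the chosen stresses converge, say to $\omega$;
* $q/\delta\to v$ and $(1-\lambda)/\delta\to\eta$.

Then $\omega$ is a nonzero, nonnegative stress of $P$ supported in $E$. Define $s_g,t_g$ and $Z$ from it as in §6.3.

**Step 3: many inserts carry force.** Divide (7) by $2\delta$ and take the limit:
$$d_e\cdot\Delta_ev+\eta\,\ell_e^2-\chi_e\ell_e\ge0,\qquad\text{with equality for }e\in E.\tag{8}$$
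Since $P$ is jammed modulo $\Gamma$, we can fix a positive $\Gamma$-periodic stress $\omega^*$. Multiplying (8) by $\omega^*_e$ and summing gives
$$\eta\ge\eta_0:=\frac{\sum_e\omega_e^*\chi_e\ell_e}{\sum_e\omega^*_e\ell_e^2}>0 .$$
The number $\eta_0$ does not depend on $\Lambda_0$. Multiplying (8) by $\omega_e$ instead gives
$$\eta_0\sum_e\omega_e\ell_e^2\le\eta\sum_e\omega_e\ell_e^2=\sum_e\omega_e\chi_e\ell_e=K'\sum_gs_g ,$$
where $K'$ is the sum of $\omega_e^0\ell_e$ over the four contacts of $U^+$. So $Z\ne\emptyset$, and Lemma 11 yields
$$|Z|\ge c_1N,\qquad c_1=\Big(\frac{\eta_0}{KK'}\Big)^3.$$

**Step 4: these inserts keep all their contacts.** Let $g\in Z$. Its contacts with $\omega_e>0$ belong to $E$. Let $E_0$ be the set of its other contacts. On $E_0$ we have $t_g\sigma_e^0=-s_g\omega_e^0<0$. Hence $E_0$ lies in the insert's copy of $C$, and $\sigma^0$ is nonzero and of one sign on $E_0$.

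Evaluate (2) at the corresponding twelve balls of $Q_\delta$. The terms outside $E_0$ vanish. For small $\delta$, the coefficients $\sigma_e$ on $E_0$ are nonzero and of one sign. Also $g_e\ge0$, because $Q_\delta$ is a packing. Therefore $g_e=0$ on $E_0$.

So all 50 contacts of the insert are present in $Q_\delta$. They form a connected graph that meets $E$, and hence they all lie in $J_\delta$.

**Step 5: count.** By Lemma 7, each $g\in Z$ gives a nonzero stress of $J_\delta$ supported in its own copy of $C$. These supports are disjoint. The positive stress of $J_\delta$ is independent of these stresses, since it is nonzero on the contacts of the balls $U^+$.

Let $J_\delta$ have $n$ balls and $m$ contacts. Then $16c_1N\le n\le23N$, and (3) gives
$$m\ge3n-2+|Z|\ge\Big(3+\frac{c_1}{23}\Big)n-2 .$$
Take $\varepsilon=c_1/46$, then $N$ large, and then $\delta$ small. The common factor $\lambda$ does not affect the radius ratios, so these ratios and the basis of $\Lambda(\delta)$ are jointly generic. The lattice $\Lambda(\delta)$ tends to the cubic lattice $\Lambda_0$. The radii tend to those of $P$, which lie between $1$ and $R<37$. ∎

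## 7. Remaining questions

We have not shown that 11 is the least number of balls with generic radii that can exceed $3n-6$ contacts. The largest asymptotic number of contacts per ball for generic radii in $\mathbb R^3$ lies between $3.2$ and $6.96$. We also do not know whether a packing in $\mathbb R^3$ with generic radii can be rigid with fewer than $3n-6$ contacts.
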